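\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\fas}{\operatorname{fas}}
\newcommand{\maxcut}{\operatorname{maxcut}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Square Root is Optimal for \\ Feedback Arc Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback arc set problem in tournaments asks for a ranking of the $N$ vertices of a tournament in which at most $k$ arcs point backwards. \citet{feige} and \citet{ks} solved it in time $2^{O(\sqrt k)}N^{O(1)}$, and Feige asked whether substantially faster algorithms exist. The best published lower bound reaches only the exponent $k^{1/4}$. We give a deterministic reduction from MAX CUT that produces a tournament with linearly many vertices. It follows that the exponent $k^{1/2}$ cannot be lowered to $k^{1/2-\varepsilon}$, unless 3-SAT with $n$ variables can be solved in time $2^{O(n^{1-\delta})}$ for some $\delta>0$. The same bound holds for Kemeny rank aggregation with five voters.
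\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{tournament} $T$ is a directed graph with exactly one arc between any two vertices. We call its vertices \emph{candidates}, write $N$ for their number, and say that $a$ \emph{beats} $b$ if there is an arc $a\to b$. A \emph{ranking} $\succ$ is a linear order of the candidates. Its cost is the number of \emph{backward} arcs,
\[
\cost(\succ)=|\{(a,b): a\to b \text{ and } b\succ a\}|.
\]
We write $\fas(T)$ for the least cost of a ranking. Deciding whether $\fas(T)\le k$ is the problem \emph{feedback arc set in tournaments} (FAST). In voting theory, $T$ records the majority comparisons of an electorate, and the cheapest rankings are those chosen by Slater's rule. If each arc is weighted by its majority margin, they are those chosen by Kemeny's rule.

FAST is NP-hard \citep{acn,alon,cty,conitzer}, but it admits unusually fast parameterized algorithms. \citet{als} solved it in time $2^{O(\sqrt k\log k)}N^{O(1)}$, and \citet{feige} and \citet{ks} improved this to
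\[
2^{O(\sqrt k)}N^{O(1)}
\]
\citep[see also][]{fp}. We may always assume $k\le\binom N2$, so replacing the square root by a smaller power of $k$ would give an algorithm with running time $2^{O(N^{1-\varepsilon})}$. \citet{feige} asked whether a substantial improvement is possible, and pointed out that the hardness proofs he cites ``do not show that a running time of $2^{o(n)}$ for FAST is unlikely''. \citet{bliznets} combined the randomized reduction of \citet{acn} with almost-linear PCPs. Their reduction turns a formula into a tournament with roughly quadratically many candidates, which gives lower bounds with exponents $N^{1/2}$ and $k^{1/4}$, up to logarithmic factors. About the remaining distance to $k^{1/2}$, they wrote that ``despite efforts we are unable to close this gap'', even under an additional hypothesis on the hardness of approximating minimum bisection.

Lower bounds of this kind have traditionally been based on the Exponential Time Hypothesis. Two recent manuscripts claim to refute that hypothesis with slightly subexponential algorithms for 3-SAT; see \citet{mit} for an account. We therefore use the weaker \emph{Satisfiability Hypothesis} (SH) of \citet{sh}, which is not affected by these algorithms. Write $|\varphi|$ for the number of variables plus clauses of a formula $\varphi$. Then SH says that there is no $\varepsilon>0$ for which 3-SAT can be solved deterministically in time $2^{O(|\varphi|^{1-\varepsilon})}$. Counting only the variables gives an equivalent hypothesis \citep{mit}. To close the gap under SH, it suffices to reduce $\varphi$ to a tournament with $O(|\varphi|)$ candidates.

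The obstacle is that no two candidates of a tournament can be left unrelated. A reduction uses $O(|\varphi|)$ arcs to encode the formula, but it must also orient quadratically many other pairs, and these affect the cost too. The known reductions deal with this by magnifying the arcs that matter. They replace candidates by blocks of polynomial size, until the influence of the remaining arcs becomes a rounding error. This is what makes their tournaments large. With only linearly many candidates, we will instead have to account for every arc exactly.

Our starting point is the proof by \citet{peters} that Kemeny's rule is NP-hard for three voters, a result obtained independently by \citet{madarasi}. Peters lines up the vertex gadgets of a MAX CUT instance, and for each edge $\{i,j\}$ he adds candidates that lose to the gadgets before $i$, beat the gadgets from there to the midpoint $(i+j)/2$, lose to the gadgets from there to $j$, and beat the rest. Such a candidate is drawn to two distant positions, and the midpoint balances their costs. We call a candidate with this pattern a \emph{switch}. Peters's reduction uses blocks of size $\Theta(n^4)$ for a graph on $n$ vertices. The blocks keep the line in order and make the arcs between switches negligible.

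In this paper, we show that switches can be used without any blocks. There are two new steps. First, a line of single candidates stays in order by itself, as long as the preferred positions and the turning points of different switches are a constant distance apart. Second, we let the switches that encode edges all overlap, and we orient almost all arcs between them \emph{against} the direction of the line. After a linear correction, these quadratically many arcs contribute only a convex function of the \emph{number} of switches that take their second position. Every cut can be represented with this function at its minimum, so the few arcs that encode the graph decide the outcome.%
\footnote{A convex cost that is the same for all balanced solutions also appears in the lower bound of \citet{fkppv} for cluster editing with few clusters. Our first step uses an inequality of \citet{dg}, whose short proof we include.}
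The resulting reduction is deterministic, needs no PCPs, and shows that under SH the power $1/2$ is optimal. Moreover, its tournaments can be induced by five voters.

\section{The Decision Problem}

We reduce from MAX CUT. It will be convenient to allow parallel edges.
\medskip

\noindent
\begin{tabular}{p{0.96\linewidth}}
\toprule
MAX CUT \\
\midrule
\textbf{Instance}: A loopless multigraph $G$ with vertices $1,\dots,n$ and $m$ edges, and an integer $c$ with $0\le c\le m$. \\
\textbf{Question}: Can the vertices be labeled $\zeta_1,\dots,\zeta_n\in\{0,1\}$ so that at least $c$ edges are \emph{cut}, meaning that their endpoints have different labels? \\
\bottomrule
\end{tabular}

\medskip
\noindent
We write $\maxcut(G)$ for the largest number of edges that can be cut. A standard reduction turns a 3-SAT formula $\varphi$ into an equivalent MAX CUT instance with $n+m=O(|\varphi|)$.%
\footnote{We may assume that every clause has three distinct variables. Add one global variable $F$, and replace each clause $a\vee b\vee d$ by the not-all-equal constraints $\mathrm{NAE}(a,b,w)$ and $\mathrm{NAE}(\neg w,d,F)$, where $w$ is a fresh variable. Some value of $w$ satisfies both exactly when $a,b,d,F$ are not all equal. Negating all variables preserves solutions, so we may take $F$ to be false, and thus the new system is solvable exactly when $\varphi$ is satisfiable. Now take a vertex for each literal, an edge between each pair of opposite literals, and a triangle for each constraint. A cut contains at most one edge per variable and two edges per triangle, and it attains all these bounds exactly when it describes a solution.}
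Here is the problem we reduce to.
\medskip

\noindent
\begin{tabular}{p{0.96\linewidth}}
\toprule
FAST \\
\midrule
\textbf{Instance}: A tournament $T$ on $N$ candidates, and an integer $k$. \\
\textbf{Question}: Is $\fas(T)\le k$? \\
\bottomrule
\end{tabular}

\medskip

\begin{theorem}\label{thm:main}
Given a loopless multigraph $G$ with $n$ vertices and $m$ edges, one can compute in polynomial time a tournament $T$ on $N=121n+244m$ candidates and an integer $K=O(N^2)$ such that
\[
\fas(T)=K-\maxcut(G).
\]
\end{theorem}

\noindent
Starting from a formula $\varphi$ and taking $k=K-c$, we get an equivalent instance of FAST with $N=O(|\varphi|)$ and $k=O(|\varphi|^2)$. This gives the lower bound.

\begin{corollary}\label{cor:main}
Assume SH. For every $\varepsilon>0$, FAST can be solved neither in time $2^{O(N^{1-\varepsilon})}$ nor in time $2^{O(k^{1/2-\varepsilon})}N^{O(1)}$.
\end{corollary}

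\noindent
The next two sections prove Theorem~\ref{thm:main}.

\section{The Reduction}

Let $G$ be given, and put $W=2n+4m$. The tournament has two kinds of candidates. The \emph{backbone} consists of the candidates $1,2,\dots,60W$, with an arc $b\to b'$ whenever $b<b'$. When the backbone is listed in increasing order, \emph{gap $p$} is the position following its first $p$ members. We write $[p]=\{1,\dots,p\}$.

All other candidates are \emph{switches}. A switch $x$ comes with three integers $\ell(x)<q(x)<r(x)$. We call $\ell(x)$ and $r(x)$ its left and right \emph{wells}, and $q(x)$ its \emph{ridge}. These numbers determine the arcs between $x$ and the backbone as in Table~\ref{tab:switch}, which is the pattern of \citet{peters}.

\begin{table}[ht]
\centering
$\begin{array}{l|l}
\toprule
\text{backbone candidate } b & \text{arc}\\
\midrule
b\le \ell(x) & b\to x\\
\ell(x)<b\le q(x) & x\to b\\
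q(x)<b\le r(x) & b\to x\\
r(x)<b & x\to b\\
\bottomrule
\end{array}$
\caption{The arcs between a switch $x$ and the backbone.}
\label{tab:switch}
\end{table}

Suppose the backbone is in increasing order and $x$ sits in gap $p$. Dropping the argument $x$, the number of backward arcs between $x$ and the backbone is
\begin{equation}\label{eq:f}
f_x(p)=|p-\ell|-|p-q|+|p-r|=
\begin{cases}
(r-q)+|p-\ell| & \text{if } p\le q,\\
(q-\ell)+|p-r| & \text{if } p\ge q.
\end{cases}
\end{equation}
This function is drawn in Figure~\ref{fig:wells}. Moving $x$ from its left well to its right well changes it by $2q-\ell-r$, which is zero when the ridge is the midpoint of the wells.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.55cm]
\draw[->] (0,0) -- (9.6,0) node[right] {$p$};
\draw[thick] (0,2.7) -- (1.5,1.2) -- (4.3,4) -- (7.5,0.8) -- (9,2.3) node[right] {$f_x(p)$};
\draw[dotted] (1.5,1.2) -- (1.5,0) node[below] {$\ell(x)$};
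\draw[dotted] (4.3,4) -- (4.3,0) node[below] {$q(x)$};
\draw[dotted] (7.5,0.8) -- (7.5,0) node[below] {$r(x)$};
\end{tikzpicture}
\caption{The cost of a switch against a sorted backbone.}
\label{fig:wells}
\end{figure}

We now list the switches. Each vertex $v$ gets a \emph{vertex switch} $z_v$, whose choice of well will be the label of $v$. Each edge $\{u,v\}$ gives rise to two \emph{darts} $(u,v)$ and $(v,u)$, where parallel edges have distinct darts. A dart $\alpha=(u,v)$ gets a \emph{tail switch} $t_\alpha$, which is \emph{owned} by $u$, and a \emph{head switch} $h_\alpha$, which is owned by $v$. We say that $t_\alpha$ and $h_\alpha$ are \emph{partners}. The idea is that the two partners can save one unit of cost by both moving right, provided that $z_u$ is on the left and $z_v$ is on the right. In total there are $60W+n+4m=121n+244m$ candidates.

The tail and head switches together are the \emph{edge switches}. Number them $e_1,\dots,e_{4m}$ in increasing order of their owners, with tails before heads among those that have the same owner. Let $v(i)$ be the owner of $e_i$. Put $\eta_i=1$ if the partner of $e_i$ has a number larger than $i$, and $\eta_i=-1$ otherwise.

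Next we place the wells and ridges. For $v=1,\dots,n$ in turn, write down $\ell(z_v)$, then $\ell(e_i)$ for the edge switches owned by $v$ in increasing order of $i$, and then $r(z_v)$. This list has $W$ entries, and we give them the values $10,20,\dots,10W$. In particular, $\ell(e_i)=10(i+2v(i)-1)$. The ridge of a vertex switch is the midpoint of its wells,
\[
q(z_v)=\tfrac12\bigl(\ell(z_v)+r(z_v)\bigr)=\ell(z_v)+10\deg(v)+5.
\]
Since $v$ owns $\deg(v)$ tails and $\deg(v)$ heads, this ridge comes after the left wells of its tails and before the left wells of its heads. For the edge switches, we set
\[
q(e_i)=\ell(e_i)+20W,\qquad r(e_i)=\ell(e_i)+40W+\lambda_i,
\]
where
\begin{equation}\label{eq:lambda}
\lambda_i=(i-2m+\eta_i)+(n-v(i))
\end{equation}
is a correction that will cancel unwanted linear terms in the cost. Because $|\lambda_i|\le W$, we have
\begin{equation}\label{eq:ranges}
0<\ell(e_i)<10W,\qquad 20W<q(e_i)<30W,\qquad 39W<r(e_i)<51W.
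\end{equation}
Also, $r(e_{i+1})-r(e_i)=11+19\,(v(i+1)-v(i))+\eta_{i+1}-\eta_i\ge 9$, and the ridges are distinct multiples of $5$. Thus our placement has the following properties.
\begin{itemize}
\item[(P1)] Any two wells are at distance at least $8$.
\item[(P2)] Any two ridges are at distance at least $3$, and the ridge of each switch is at distance at least $2$ from both of its wells.
\item[(P3)] If $i<j$, then $\ell(e_i)<\ell(e_j)<r(e_i)<r(e_j)$.
\end{itemize}

The arcs between switches are as follows.
\begin{itemize}
\item For $u<v$, we have $z_u\to z_v$.
\item We have $e_i\to z_v$ if $\ell(e_i)<q(z_v)$, and $z_v\to e_i$ otherwise.
\item For $i<j$, we have $e_i\to e_j$ if the two are partners, and $e_j\to e_i$ otherwise.
\end{itemize}
This completes the tournament $T$. The constant in Theorem~\ref{thm:main} is
\[
K=\sum_{x\text{ a switch}}\bigl(r(x)-q(x)\bigr)+6m^2-3m.
\]
Clearly $K=O(N^2)$, and both $T$ and $K$ can be computed in polynomial time.

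\section{Correctness}

A \emph{setting} $\sigma$ assigns a value $\sigma(x)\in\{0,1\}$ to each switch. Its \emph{standard ranking} $\succ_\sigma$ lists the backbone in increasing order, and puts each switch $x$ in gap $\ell(x)$ if $\sigma(x)=0$ and in gap $r(x)$ if $\sigma(x)=1$. By (P1), no two switches share a gap, so this ranking is well defined. We abbreviate
\[
\sigma_i=\sigma(e_i),\qquad \zeta_v=\sigma(z_v),\qquad S=\sigma_1+\dots+\sigma_{4m},
\]
and we write
\[
\Psi(S)=\tfrac12(S-2m)(S-2m-1).
\]
A product of two consecutive integers is never negative, so $\Psi(S)\ge0$, and we have $\Psi(2m)=0$.

\subsection{Forward Direction}

We show that $\fas(T)\le K-\maxcut(G)$. To do so, we compute the exact cost of $\succ_\sigma$ for an arbitrary setting $\sigma$. No arc inside the backbone is backward, and neither is any arc between two vertex switches. Three kinds of arcs remain.

\begin{itemize}
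\item \emph{Switches against the backbone.} By \eqref{eq:f}, a switch $x$ costs $(r-q)+(2q-\ell-r)\,\sigma(x)$. The coefficient $2q-\ell-r$ is $0$ for a vertex switch and $-\lambda_i$ for $e_i$. The total is therefore
\begin{equation}\label{eq:part1}
\sum_x\bigl(r(x)-q(x)\bigr)-\sum_i\lambda_i\sigma_i.
\end{equation}

\item \emph{Edge switches against each other.} Let $i<j$. By (P3), $e_j$ is ranked above $e_i$ exactly when $\sigma_i=1$ and $\sigma_j=0$. So the pair costs $\sigma_i(1-\sigma_j)$ if they are partners, and $1-\sigma_i(1-\sigma_j)$ if they are not. Summing the second expression over \emph{all} pairs $i<j$ gives
\[
\binom{4m}{2}-\sum_i(4m-i)\sigma_i+\binom S2.
\]
For each of the $2m$ pairs of partners, we then have to add the difference
\[
2\sigma_i(1-\sigma_j)-1=(\sigma_i-\sigma_j)^2+\eta_i\sigma_i+\eta_j\sigma_j-1.
\]
Using $\binom S2=\Psi(S)+2mS-m(2m+1)$, we arrive at a total of
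\begin{equation}\label{eq:part2}
6m^2-5m+\Psi(S)+\sum_\alpha\bigl(\sigma(t_\alpha)-\sigma(h_\alpha)\bigr)^2+\sum_i(i-2m+\eta_i)\sigma_i.
\end{equation}

\item \emph{Edge switches against vertex switches.} Consider $e_i$ and $z_v$. If $v<v(i)$, then $z_v$ beats $e_i$ and is always ranked above it, so the pair is free. If $v>v(i)$, then $e_i$ beats $z_v$, and both wells of $z_v$ lie between those of $e_i$, so the pair costs $\sigma_i$. If $v=v(i)$, then $e_i$ is ranked above $z_v$ exactly when $\sigma_i=0$ and $\zeta_v=1$. In this case a tail beats $z_v$ and costs $1-\zeta_v+\sigma_i\zeta_v$, while a head loses to $z_v$ and costs $\zeta_v-\sigma_i\zeta_v$. As $v$ owns equally many tails and heads, the terms $\pm\zeta_v$ cancel. There are $2m$ tails, so the total is
\begin{equation}\label{eq:part3}
2m+\sum_i\bigl(n-v(i)\bigr)\sigma_i+\sum_{\alpha=(u,v)}\bigl(\sigma(t_\alpha)\zeta_u-\sigma(h_\alpha)\zeta_v\bigr).
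\end{equation}
\end{itemize}
When we add \eqref{eq:part1}, \eqref{eq:part2}, and \eqref{eq:part3}, the three sums over $i$ cancel by the choice of $\lambda_i$ in \eqref{eq:lambda}. We are left with
\begin{equation}\label{eq:cost}
\cost(\succ_\sigma)=K+\Psi(S)+\sum_{\alpha=(u,v)}
\underbrace{\Bigl(\bigl(\sigma(t_\alpha)-\sigma(h_\alpha)\bigr)^2+\sigma(t_\alpha)\zeta_u-\sigma(h_\alpha)\zeta_v\Bigr)}_{\text{contribution of the dart }\alpha}.
\end{equation}
Table~\ref{tab:dart} lists the four possible contributions of a dart.

\begin{table}[ht]
\centering
$\begin{array}{cc|c}
\toprule
\sigma(t_\alpha)&\sigma(h_\alpha)&\text{contribution}\\
\midrule
0&0&0\\
1&1&\zeta_u-\zeta_v\\
1&0&1+\zeta_u\\
0&1&1-\zeta_v\\
\bottomrule
\end{array}$
\caption{The contribution of a dart $\alpha=(u,v)$ to the cost of a standard ranking.}
\label{tab:dart}
\end{table}

Now set the vertex switches according to the labels $\zeta_1,\dots,\zeta_n$ of a maximum cut. For each edge, name its endpoints $u$ and $v$ so that $\zeta_u\le\zeta_v$. Set both switches of its dart $(u,v)$ to $1$, and both switches of its dart $(v,u)$ to $0$. Together, the two darts contribute $-1$ if the edge is cut and $0$ if it is not. Exactly two switches per edge are set to $1$, so $S=2m$ and $\Psi(S)=0$. By \eqref{eq:cost}, this ranking has cost $K-\maxcut(G)$.

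\subsection{Reverse Direction}

Let $\succ$ be an arbitrary ranking. We will round it to a standard ranking that costs no more, and then read off a cut.

For a switch $x$, let $p_x$ be the number of backbone candidates that $\succ$ ranks above $x$. Define $\sigma(x)=0$ if $p_x\le q(x)$, and $\sigma(x)=1$ otherwise. Let $w_x$ be the well that $x$ occupies in $\succ_\sigma$, and let $\delta_x=|p_x-w_x|$. By \eqref{eq:f},
\begin{equation}\label{eq:slope}
f_x(p_x)=f_x(w_x)+\delta_x.
\end{equation}
The ranking $\succ$ need not list the backbone in increasing order. To measure how far off it is, let $B_p$ be the set of its $p$ highest-ranked backbone candidates, for $0\le p\le 60W$, and put
\[
a(p)=|B_p\setminus[p]|=|[p]\setminus B_p|.
\]
We bound the cost of $\succ$ in three parts.

First, consider the arcs inside the backbone. We claim that the number of backward ones is at least
\begin{equation}\label{eq:bound1}
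\sum_p a(p);
\end{equation}
this is one of the inequalities of \citet{dg}. Suppose that $b$ is ranked $j$th among the backbone candidates. Then $b\in B_p\setminus[p]$ exactly when $j\le p<b$, so $b$ contributes $\max(0,b-j)$ to the sum. On the other hand, $b$ is beaten by $b-1$ backbone candidates, and at most $j-1$ of them are ranked above it. So at least $\max(0,b-j)$ backward arcs of the backbone end in $b$. Summing over $b$ proves the claim.

Second, consider the arcs between a switch $x$ and the backbone. Write $p,\ell,q,r$ for $p_x,\ell(x),q(x),r(x)$. The number of backward arcs is
\begin{equation}\label{eq:symdiff}
|B_p\sd[\ell]|-|B_p\sd[q]|+|B_p\sd[r]|,
\end{equation}
where $\sd$ denotes symmetric difference. Indeed, a candidate $b$ from the first or third row of Table~\ref{tab:switch} contributes $1$ to this expression if $b\notin B_p$ and $0$ otherwise. A candidate from the second or fourth row contributes $1$ if $b\in B_p$ and $0$ otherwise.

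The first term of \eqref{eq:symdiff} is at least $|p-\ell|$ and the last is at least $|p-r|$. Thus, disorder in the backbone can help $x$ only through the middle term. We have $|B_p\sd[q]|=|p-q|+2g$, where $g=|B_p\setminus[q]|$ if $p\le q$, and $g=|[q]\setminus B_p|$ if $p>q$. We can bound $g$ by the disorder next to the ridge.
\begin{itemize}
\item If $p<q$, then $B_p\setminus[q]$ is contained in both $B_{q-1}\setminus[q-1]$ and $B_q\setminus[q]$. Hence $2g\le a(q-1)+a(q)$.
\item If $p>q$, then $[q]\setminus B_p$ is contained in both $[q]\setminus B_q$ and $[q+1]\setminus B_{q+1}$. Hence $2g\le a(q)+a(q+1)$.
\item If $p=q$, then $g=a(q)\le a(q-1)+1$, because $B_q$ has just one more element than $B_{q-1}$. In this case $\delta_x\ge2$ by (P2). Hence $2g\le a(q-1)+a(q)+\delta_x/2$.
\end{itemize}
So in all cases $2g\le A_x+\delta_x/2$, where $A_x=a(q-1)+a(q)+a(q+1)$. Together with \eqref{eq:f} and \eqref{eq:slope}, this shows that the cost of $x$ against the backbone is at least
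\begin{equation}\label{eq:bound2}
f_x(p)-2g\;\ge\; f_x(w_x)+\tfrac12\delta_x-A_x.
\end{equation}

Third, consider the arcs between switches. Let $C$ be the number of these that are backward in $\succ_\sigma$. Suppose that $\succ$ and $\succ_\sigma$ order two switches differently, say $w_x<w_y$ but $y\succ x$. Then $p_y\le p_x$, and so $w_y-w_x\le\delta_x+\delta_y$. We charge this pair to the switch with the larger value of $\delta$, breaking ties arbitrarily. If a pair is charged to $x$, then the well of the other switch is within distance $2\delta_x$ of $w_x$. By (P1), there are at most $2\delta_x/8$ such wells on each side of $w_x$, so $x$ is charged at most $\delta_x/2$ times. Hence the number of arcs between switches that are backward in $\succ$ is at least
\begin{equation}\label{eq:bound3}
C-\tfrac12\sum_x\delta_x.
\end{equation}

Adding \eqref{eq:bound1}, \eqref{eq:bound2} for every switch, and \eqref{eq:bound3}, the terms $\delta_x$ cancel and we obtain
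\[
\cost(\succ)\;\ge\;\underbrace{\sum_x f_x(w_x)+C}_{=\;\cost(\succ_\sigma)}\;+\;\underbrace{\sum_p a(p)-\sum_x A_x}_{\ge\;0}.
\]
The second bracket is nonnegative because ridges are at least $3$ apart by (P2), so that no term $a(p)$ occurs in more than one $A_x$. Thus $\cost(\succ)\ge\cost(\succ_\sigma)$.

Finally, we apply \eqref{eq:cost} to $\sigma$, and view the values $\zeta_v=\sigma(z_v)$ as vertex labels. By Table~\ref{tab:dart}, a dart $(u,v)$ contributes at least $-1$, and its contribution can be negative only if $\zeta_u=0$ and $\zeta_v=1$. A cut edge has exactly one such dart, and an uncut edge has none. Since $\Psi(S)\ge0$, it follows that
\[
\cost(\succ)\ge\cost(\succ_\sigma)\ge K-\maxcut(G).
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Five Voters Suffice}\label{sec:voters}

We now show that $T$ is the majority tournament of five voters. The \emph{margin} of an arc $a\to b$ is the number of voters who rank $a$ above $b$ minus the number who do the opposite. The \emph{Kemeny score} of a ranking is the number of pairs on which it disagrees with a voter, summed over all voters. It equals the total margin of the ranking's backward arcs plus a constant, namely the sum over all pairs of the size of the minority. So we will also keep track of margins.

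Split the backbone into three zones,
\[
L=\{1,\dots,20W\},\qquad Q=\{20W+1,\dots,30W\},\qquad R=\{30W+1,\dots,60W\}.
\]
By \eqref{eq:ranges}, an edge switch has its left well inside $L$, its ridge inside $Q$, and its right well inside $R$. A vertex switch has all three inside $L$.

We write rankings as strings from best to worst, where a zone stands for its members in increasing order and a bar reverses a string. The voters are assembled from the following pieces.
\begin{itemize}
\item For $\theta\in\{\ell,q,r\}$, the string $L[\theta]$ is $L$ with each vertex switch $z_v$ inserted in gap $\theta(z_v)$.
\item The string $Q[q]$ is $Q$ with each edge switch $e_i$ inserted in gap $q(e_i)$.
\item Cutting $L[q]$ at the gaps $\ell(e_1)<\dots<\ell(e_{4m})$ gives consecutive pieces $L_0,\dots,L_{4m}$. Cutting $R$ at the gaps $r(e_1)<\dots<r(e_{4m})$ gives consecutive pieces $R_0,\dots,R_{4m}$.
\item The strings $P_1,\dots,P_{2m}$ are the pairs of partners, each with its lower-numbered member first.
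\end{itemize}
The profile is
\begin{align*}
\succ_1&:\quad L_0\,R_0\;\; e_1\,L_1\,R_1\;\; e_2\,L_2\,R_2\;\cdots\; e_{4m}\,L_{4m}\,R_{4m}\quad Q,\\
\succ_2&:\quad L[\ell]\quad \overline{Q[q]}\quad R,\\
\succ_3&:\quad L[r]\quad Q\quad R\quad e_{4m}\cdots e_2\,e_1,\\
\succ_4&:\quad P_1P_2\cdots P_{2m}\quad \overline{L[q]}\quad Q\quad R,\\
\succ_5&:\quad Q\quad R\quad P_{2m}\cdots P_2P_1\quad \overline{L[q]}.
\end{align*}
The vertex switches are realized as in \citet{peters}, by two voters who mark the wells and a reversed voter who marks the ridge. Voters 4 and 5 treat the partners with the cancellation trick of \citet{mcgarvey}. We check each type of pair.
\begin{itemize}
\item \emph{Two backbone candidates.} Voters 1, 2, 3 list $L$ in increasing order, and voters 3, 4, 5 do so for $Q$ and for $R$. Voters 2, 3, 4 rank $L$ above $Q$ above $R$. So the majority orders the backbone correctly.
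\item \emph{A vertex switch and $b\in Q\cup R$.} Voters 2, 3, 4 prefer the vertex switch, as required.
\item \emph{A vertex switch $z_v$ and $b\in L$.} Voters 1 and 5 cancel. Voter 2 prefers $b$ exactly when $b\le\ell(z_v)$, voter 3 exactly when $b\le r(z_v)$, and voter 4 exactly when $b>q(z_v)$. In the four rows of Table~\ref{tab:switch}, candidate $b$ therefore gets $2,1,2,1$ of these three votes.
\item \emph{Two vertex switches $z_u$ and $z_v$ with $u<v$.} Voters 1, 2, 3 prefer $z_u$, and voters 4, 5 prefer $z_v$.
\item \emph{An edge switch $e_i$ and a member of $L[q]$.} Voters 4, 5 prefer $e_i$ and voters 2, 3 do not, so voter 1 decides. This voter ranks $b\in L$ above $e_i$ exactly when $b\le\ell(e_i)$, and ranks $e_i$ above $z_v$ exactly when $\ell(e_i)<q(z_v)$.
\item \emph{An edge switch $e_i$ and $b\in Q$.} Voters 1, 4 prefer $e_i$ and voters 3, 5 prefer $b$. Voter 2 decides, and prefers $b$ exactly when $b>q(e_i)$.
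\item \emph{An edge switch $e_i$ and $b\in R$.} Voters 2, 4 prefer $e_i$ and voters 3, 5 prefer $b$. Voter 1 decides, and prefers $b$ exactly when $b\le r(e_i)$.
\item \emph{Two edge switches $e_i$ and $e_j$ with $i<j$.} Voter 1 prefers $e_i$, and voters 2, 3 prefer $e_j$. If the two are partners, then voters 4, 5 both prefer $e_i$, which gives $e_i\to e_j$. Otherwise voters 4, 5 cancel, which gives $e_j\to e_i$.
\end{itemize}
Thus the majority tournament is $T$. In all but the first two cases the margin is exactly $1$, and the arcs in the first two cases are never backward in a standard ranking. So for a standard ranking, the total margin of the backward arcs equals its cost. For any other ranking, the total margin is at least its cost. Since some standard ranking has cost $\fas(T)$, the optimal Kemeny score of our profile is $K-\maxcut(G)$ plus the constant mentioned above, which is easy to compute.

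\section{Implications}

Under SH, Corollary~\ref{cor:main} determines the best running time for FAST up to lower-order factors in the exponent. It is $2^{N^{1-o(1)}}$ in terms of the number of candidates, where the upper bound is dynamic programming over subsets, and $2^{k^{1/2-o(1)}}N^{O(1)}$ in terms of the solution size. The following consequences also assume SH, and hold for every $\varepsilon>0$.

\citet{feige} observed that his algorithm runs in polynomial time when $k=O(\log^2N)$, and asked whether this range can be extended. The power $2$ cannot be increased. Suppose there were a polynomial-time algorithm for instances with $k\le(\log_2N)^{2+\varepsilon}$, where we may take $\varepsilon$ to be rational. Given any instance, add $2^{\lceil k^{1/(2+\varepsilon)}\rceil}$ new candidates that form a transitive tournament and lose to all old candidates. This leaves $\fas(T)$ unchanged and brings the instance into the range. We would thus solve FAST in time $2^{O(k^{1/(2+\varepsilon)})}N^{O(1)}$, contradicting Corollary~\ref{cor:main}.

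By Section~\ref{sec:voters}, an optimal Kemeny ranking of $N$ candidates cannot be computed in time $2^{O(N^{1-\varepsilon})}$ for five voters. Adding pairs of opposite voters extends this to every larger odd number. For an even number of at least four voters, the same bound already follows from the reduction of \citet{dwork}, as corrected by \citet{biedl}. That reduction can use majority ties, and needs only one candidate for each vertex and each arc of a sparse feedback arc set instance. The bound therefore holds for every fixed number of voters from four upwards.

The bound also applies to finding a single \emph{Slater winner}, that is, a candidate who comes first in some cheapest ranking of a tournament. Such a candidate, followed by any cheapest ranking of the others, forms a cheapest ranking. So $N$ calls to an algorithm that finds a winner suffice to compute $\fas(T)$. The same argument works for Kemeny winners with five voters.

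The \emph{Egalitarian Kemeny} rule minimizes the largest number of disagreements with a voter, and the \emph{Squared Kemeny} rule \citep{lederer} minimizes the sum of the squares of these numbers. Both inherit the bound for five voters, through a construction of \citet{biedl}. Take five disjoint copies of the candidates. Every voter ranks the copies in the same order, and voter $i$ ranks the inside of copy $j$ like the original voter $i+j$ (modulo $5$). Let $D$ be the optimal Kemeny score of the original profile. For any ranking, the five numbers of disagreements sum to at least $5D$, and repeating an optimal ranking in each copy makes all five equal to $D$. Hence the two rules have optimal values $D$ and $5D^2$.

Our result has two limits. First, SH says nothing about smaller savings, so we do not exclude a running time of $2^{o(\sqrt k)}N^{O(1)}$. Theorem~\ref{thm:main} does show, without any hypothesis, that every such saving for FAST carries over to 3-SAT. Second, the reduction does not cover three voters. In Peters's profile, two switches with alternating wells are ranked in the order of their wells by two of the three voters. We need the opposite orientation, since it gives the term $\binom S2$ its positive sign, and our profile uses the two additional voters to obtain it.

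\end{document}
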